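\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}\newcommand{\br}{\mathbf r}\newcommand{\bc}{\mathbf c}
\newcommand{\tc}{\tilde\chi}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\adj}{adj}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\em #1}\ }

\title[Euler--Poisson]{Instability of periodic traveling waves\\ for the Euler--Poisson system}
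\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stability of periodic traveling waves of the Euler--Poisson system for
warm ions and Boltzmann electrons. In dimension at least two, we prove that every
nonconstant smooth periodic plane wave is spectrally and nonlinearly unstable, whatever
its amplitude and period. The instability occurs at all transverse wave numbers outside
a discrete set. For isothermal ions we also treat one-dimensional perturbations: all
waves near a peaked wave are unstable, and so are all waves on the global bifurcation
branch outside a discrete set.

The instabilities come from high-frequency gaps that are too small to be seen in any
asymptotic expansion. We show that they are open by continuing a closed gap analytically
into a regime where it cannot exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

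Periodic ion-acoustic waves are among the basic nonlinear structures of an unmagnetized
plasma. When the electrons are in Maxwell--Boltzmann equilibrium, they are described by
\begin{equation}\label{EP}\tag{EP}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho\mathbf u)=0,\\
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p(\rho)=-\nabla\phi,
\qquad (x,y)\in\R\times\R^{d-1},\\
-\Delta\phi+e^\phi=\rho,
\end{cases}
\end{equation}
where $\rho$ and $\mathbf u$ are the density and velocity of the ions, $\phi$ is the
electric potential, and the pressure $P$ satisfies $P'=\rho p'$. The traveling waves of
this model go back to \cite{Sag,CDMS}. Recently, Guelmame, Hmidi, Houamed and Rousset
\cite{GHHR} constructed a global branch of periodic waves, which starts at a constant
state and ends at a wave with corners.

The next question is whether these waves are stable. Small \emph{solitary} waves are
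linearly stable in one dimension \cite{HS,BK,MYZ}, and nonlinearly stable under localized
irrotational perturbations in three dimensions \cite{RS}. The periodic waves of KP-II, the
long-wave limit of \eqref{EP}, are spectrally stable \cite{HLP}. We show that the
periodic waves of \eqref{EP} behave in the opposite way: in dimension $d\ge2$, none of the
smooth ones is stable.

\subsection{Reformulation of the problem}
By Galilean invariance, a plane traveling wave is a steady state $(\rho,ue_x,\phi)(x)$ with
\begin{equation}\label{profile}
\rho u=J\ge0,\qquad \tfrac12u^2+p(\rho)+\phi=\mathrm{const},\qquad -\phi''+e^\phi=\rho .
\end{equation}
A \emph{wave} is a smooth nonconstant periodic solution of \eqref{profile} with $\rho>0$.
We write $L$ for its minimal period, $\int$ for the integral over $(-L/2,L/2)$, and
\[
c=\sqrt{\rho p'(\rho)},\qquad D=u^2-c^2 .
\]
Lemma \ref{lem:profile} shows that $D>0$, and we always place a trough at $x=0$. A
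\emph{peaked wave} is a continuous, even, $L$-periodic solution with $\rho$ nondecreasing
on $(0,L/2)$, $D>0$ on $(-L/2,L/2)$ and $D(\pm L/2)=0$. The singular waves of
\cite[Theorem 1.2]{GHHR} are of this type, up to a translation.

Linear perturbations $(n,\nabla\Phi,\psi)$ proportional to $e^{\lambda t+i\ell y_1}$ solve
\begin{equation}\label{lin}
\begin{gathered}
\lambda n+(un+\rho\Phi')'-\rho\ell^2\Phi=0,\qquad \lambda\Phi+u\Phi'+p'(\rho)n+\psi=0,\\
-\psi''+(\ell^2+e^\phi)\psi=n .
\end{gathered}
\end{equation}
A \emph{growing mode} is a nonzero solution with $\Re\lambda>0$ which is the product of
$e^{i\alpha x}$, $\alpha\in\R$, and an $L$-periodic function. The wave is \emph{unstable at
$\ell$} if there is such a mode. In that case the linearized operator on $L^2(\R^d)$ has
spectrum in $\{\Re\lambda>0\}$.

\subsection{Choice of the pressure}
We assume throughout that $p$ is real analytic on $(0,\infty)$ and that
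\begin{equation}\label{press}
p'(\rho)>0,\qquad 3p'(\rho)+\rho p''(\rho)>0 .
\end{equation}
These conditions are among those of \cite{GHHR}. They hold when $P$ is a positive multiple
of $\log\rho$ or of $\rho^\gamma$, $\gamma>0$. The isothermal law is $p=c^2\log\rho$ with $c$
constant.

\subsection{Main results}
Our main theorem has no smallness or genericity assumption.

\begin{theorem}[Every wave is unstable]\label{thm:main}
Let $d\ge2$, assume \eqref{press}, and consider any wave. Set $Y=\int 2c/D$.
\begin{enumerate}
\item[(i)] The wave is unstable at every $\ell\in\R$ outside a locally finite set.
\item[(ii)] For every $\ell$ outside a countable set and every large integer $N$, there is a
growing mode with $\Im\lambda=-2\pi N/Y+o(1)$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

The value $\ell=0$ might be exceptional, so the one-dimensional problem needs a separate
argument. Here the singular wave is the source of the instability.

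\begin{theorem}[One-dimensional instability]\label{thm:1d}
Let the pressure be isothermal.
\begin{enumerate}
\item[(i)] Given a peaked wave, every wave of the same period for which $(J,\rho)$ is close
enough to that of the peaked wave in $\R\times L^\infty$ is unstable at $\ell=0$.
\item[(ii)] On each global branch $(\rho_s)_{s\ge0}$ of \cite[Theorem 1.1]{GHHR}, the wave
$\rho_s$ is unstable at $\ell=0$ for all $s>0$ outside a set with no accumulation point in
$(0,\infty)$.
\end{enumerate}
\end{theorem}

Both theorems have nonlinear consequences. We write $\bar U=(\rho,ue_x)$.

\begin{theorem}[Nonlinear instability]\label{thm:nl}
Let $d\ge1$ and suppose that the wave has a growing mode, with $\ell=0$ if $d=1$. Let $X$ be
$\R^d$, or a product of circles on which the wave and this mode are periodic. There are
$\varepsilon_0>0$ and $U_0\in H^\infty(X)$, with irrotational velocity, such that for all small
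$\delta>0$ the solution $U$ of \eqref{EP} with data $\bar U+\delta U_0$ is smooth up to a time
$t_\delta\lesssim|\log\delta|$ and
\[
\inf_{a\in\R}\|U(t_\delta)-\bar U(\cdot+ae_x)\|_{L^2(X)}\ge\varepsilon_0 .
\]
In particular, for $d\ge2$ every wave is nonlinearly unstable under localized perturbations.
\end{theorem}

\begin{remark}
We do not prove that every wave is unstable in dimension one, and Theorem \ref{thm:1d} is
limited to the isothermal law. We do not treat cold ions or the dynamics near the peaked
wave itself. Our method gives no lower bound on the growth rates.
\end{remark}

\subsection{Challenges and connections with relevant works}
Instabilities of ion-acoustic wave trains have been studied by formal expansions \cite{KH,IR}
and by kinetic simulations \cite{CBC}. The rigorous work on \eqref{EP} that we know of
concerns solitary waves; see also \cite{BCM,BMW}. The closest result on periodic waves is due
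to Noble, Rodrigues and Sun \cite{NRS}. For the \emph{electronic} Euler--Poisson system, they
prove spectral instability at small amplitude when an explicit index does not vanish. For
Stokes waves, transverse instability and infinitely many instability bubbles were obtained at
small amplitude in \cite{CNS,BCMV}. The recent preprint \cite{St1} finds infinitely many
bubbles for generic Stokes waves of arbitrary amplitude in finite depth, and \cite{St2} treats
nonlinear instability.

As in those works, the mechanism is a resonance between modes of opposite Krein signature.
The flow is supersonic, so two sound waves are carried downstream. They resonate along a
sequence of curves in the plane of frequencies and transverse wave numbers, and each resonance
gives an instability unless a certain gap is closed. These gaps are small beyond all orders, and
at large amplitude we have no formula for them.

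We therefore argue by contradiction. A gap that is closed for infinitely many $\ell$ in a bounded
interval produces a complex curve of double Floquet multipliers. We follow this curve to large
\emph{imaginary} $\ell$, until the sound waves are about to develop a turning point at the trough.
There their coupling is of order one, and the gap is open. Continuation on a Bloch variety was used
by Kn\"orrer and Trubowitz \cite{KT} to prove a two-dimensional version of Borg's theorem, and the
turning point regime is classical for Hill's equation \cite{WK}.

The main difficulty comes from the Poisson equation. Its two modes become oscillatory for imaginary
$\ell$, and our curve is forced through a region where three families of resonances are tangent.
It may leave this region on the wrong family. We show that a coupling of size $|\lambda|^{-2/3}$
then either gives a contradiction or brings it back to the right one.

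For Theorem \ref{thm:1d}, we continue the gap along the branch and prove that the peaked wave is
not reflectionless. Theorem \ref{thm:nl} follows the method of Grenier \cite{Gre}, as adapted to
transverse and modulational instabilities in \cite{RT,JLL}.

\subsection{Organization of the paper}
Sections \ref{sec:prelim} and \ref{sec:hf} set up the spectral problem and its high-frequency
asymptotics. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:1d} and
\ref{sec:nl}. The standard facts (A1)--(A5) are stated in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the profile}

\begin{lemma}\label{lem:profile}
Every wave is analytic and satisfies $D>0$. After a translation it is even, $\rho'>0$ on
$(0,L/2)$, and $D_0-D(x)\asymp x^2$ on $[-L/2,L/2]$, where $D_0=D(0)$.
\end{lemma}

\begin{proof}
Let $G(\rho)=J^2/(2\rho^2)+p(\rho)$, so that $G(\rho)+\phi$ is constant and $G'(\rho)=-D/\rho$.
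The function $f=\log\max\rho-\phi$ is nonnegative by the maximum principle, and
$f''\le(\max\rho)f$. Since $\rho$ is not constant, the strong maximum principle gives
\begin{equation}\label{maxp}
e^\phi<\max\rho .
\end{equation}
At a maximum of $\rho$ we thus have $-G'(\rho)\rho''=\phi''<0$, whence $G'(\max\rho)<0$. By
\eqref{press}, $\rho^3G'(\rho)$ is increasing, so $D>0$ everywhere. Hence $\rho$ is an analytic
increasing function of $\phi$, and $\phi$ is a nonconstant periodic solution of an autonomous Newton
equation. It therefore has two critical points per period, both nondegenerate, and it is even about
them. Finally, $D>0$ gives $dD/d\rho=-2J^2\rho^{-3}-p'-\rho p''<-(3p'+\rho p'')<0$.
\end{proof}

\subsection{A first-order system}
Put $\lambda=-i\omega$ and $\kappa=i\ell$, and allow $\omega\ne0$ and $\kappa$ to be complex. In the
unknowns $\beta=u\Phi'+p'n=i\omega\Phi-\psi$, $m=un+\rho\Phi'$, $\psi$ and $\chi=\psi'$, the system
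\eqref{lin} reads
\begin{equation}\label{sys}
\begin{aligned}
\beta'&=i\omega\frac{u\beta-p'm}{D}-\chi,&\quad m'&=i\omega n+\frac{i\rho\kappa^2}{\omega}(\beta+\psi),
\qquad n=\frac{um-\rho\beta}{D},\\
\psi'&=\chi,& \chi'&=(e^\phi-\kappa^2)\psi-n .
\end{aligned}
\end{equation}
Let $M(\omega,\kappa)$ be its transfer matrix from $-L/2$ to $L/2$. The eigenvalues of $M$ are the
\emph{multipliers}, and $\cD(\omega,\kappa)$ is the discriminant of its characteristic polynomial.
A growing mode corresponds to a multiplier of modulus one with $\Im\omega>0$ and $\kappa\in i\R$.
For real $\omega$ and $\kappa^2$, differentiation shows that the Hermitian form
\begin{equation}\label{Q}
Q=\Re(\bar\beta m)-\omega\Im(\bar\psi\tc),\qquad \tc=\chi-im/\omega,
\end{equation}
is independent of $x$. The multipliers are then symmetric under $\mu\mapsto1/\bar\mu$.

We write $M_P(\kappa)$ for the monodromy of $\psi''=(e^\phi-\kappa^2)\psi$. It has determinant one.
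If $\kappa^2\notin(0,\infty)$ it has no eigenvalue on the unit circle, since $-\partial_x^2+e^\phi$
is positive and self-adjoint.

\subsection{The four phases}
Let $\nu=\kappa/\omega$. For $\nu$ near $[0,\nu^\sharp)$, where $\nu^\sharp=D_0^{-1/2}$, set
\[
w=\sqrt{1-D\nu^2},\qquad g=\frac{\rho w}{c},\qquad b=\frac{g'}{2g},\qquad
k_{1,2}=\frac{u\pm cw}{D},\qquad k_{3,4}=\pm\nu .
\]
The coefficient of $(\beta,m)$ in the first line of \eqref{sys} has eigenvalues $i\omega k_{1,2}$ and
eigenvectors $e_{1,2}=(g^{-1/2},\mp g^{1/2})$, with $e_1'=-be_2$ and $e_2'=-be_1$. The phases
$K_j=\omega\int k_j$ are
\[
K_{1,2}=\omega(T\pm S(\nu)),\qquad K_{3,4}=\pm L\kappa,\qquad\text{where }T=\int\frac uD,\quad
S(\nu)=\int\frac{cw}{D}.
\]
We set $K_{ij}=K_i-K_j$ and $\sigma_{ij}(\nu)=-\partial_\kappa K_{ij}/\partial_\omega K_{ij}$, the slope
of the resonance curves $K_{ij}=2\pi N$.

\begin{lemma}\label{lem:phases}
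For $0\le\nu<\nu^\sharp$ we have $k_1>k_2\ge k_3$, $k_2>0$, $\nu^\sharp L<T$ and
\begin{equation}\label{cross}
(k_1-\nu)(k_2-\nu)=(1-u\nu)^2/D .
\end{equation}
There are $0<\nu_*<\nu^\flat<\nu^\sharp$, with $1/\max u<\nu^\flat<1/\min u$, such that:
\begin{enumerate}
\item[(i)] $\sigma_{12}$ is strictly increasing, $\sigma_{12}(0)=0$ and $\sigma_{12}(\nu_*)=L/T$.
\item[(ii)] On $[0,\nu^\flat)$ we have $-L<S'\le0$, $\partial_\omega K_2>0$, $\sigma_{13},\sigma_{23}>0$, and
$\partial_\omega K_{ij}>0$ for $1\le i<j\le3$.
\item[(iii)] On $[0,\nu^\flat)$ the slopes $\sigma_{12},\sigma_{13},\sigma_{23}$ are pairwise distinct, except at
$\nu_*$, where they coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Identity \eqref{cross} follows from $k_1+k_2=2u/D$ and $k_1k_2=(1+c^2\nu^2)/D$. The inequalities
then follow from $k_1>u/D>\nu^\sharp$. In particular, $T-S-L\nu>0$.

The function $-S'=\nu\int c/w$ increases from $0$ to $+\infty$, and we define $\nu^\flat$ by
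$-S'(\nu^\flat)=L$. Since $c^2\nu^2-w^2=u^2\nu^2-1$, the function $u\nu^\flat-1$ changes sign. Next,
\begin{equation}\label{slope}
\Lambda:=S-\nu S'=\int\frac{c}{Dw},\qquad \sigma_{12}=-\frac{S'}{\Lambda},\qquad
\sigma_{12}'=-\frac{SS''}{\Lambda^2}>0 .
\end{equation}
As $\nu\to\nu^\sharp$, the integrals concentrate at $x=0$ and $\sigma_{12}\to1/\nu^\sharp>L/T$. This
defines $\nu_*$. At $\nu_*$ we have $-S'(T-L\nu)=LS<L(T-L\nu)$, so $\nu_*<\nu^\flat$.

For (ii), use $\partial_\omega K_{23}=\partial_\omega K_2=(T-S-L\nu)+\nu(L+S')$,
$\partial_\kappa K_{23}=-S'-L$ and $\partial_\kappa K_{13}=S'-L$. For (iii), two slopes coincide exactly
when $K_1,K_2,K_3$ have the same derivative in the direction $(\sigma_{12},1)$. This means
$T\sigma_{12}=L$.
\end{proof}

\section{The monodromy at high frequency}\label{sec:hf}

In this section $\Re\omega\to+\infty$, while $\Im\omega$ and $\Im\kappa$ stay bounded.

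\subsection{Bounded transverse wave numbers}
Here we evaluate $k_j,e_j,g,b$ at $\nu=0$, and we set $T_j=\int k_j$, so that $Y=T_1-T_2$. Writing
$(\beta,m)=a_1e_1+a_2e_2$, we obtain for bounded $\kappa$
\begin{equation}\label{bdd}
\begin{aligned}
a_1'&=i\omega k_1a_1+ba_2-\tfrac12g^{1/2}\tc,&\qquad \psi'&=\tc,\\
a_2'&=i\omega k_2a_2+ba_1-\tfrac12g^{1/2}\tc,& \tc'&=(e^\phi-\kappa^2)\psi,
\end{aligned}
\end{equation}
up to terms with coefficients $O(1/\omega)$. Moreover, $Q=|a_2|^2-|a_1|^2-\omega\Im(\bar\psi\tc)$.

We factor out the propagator of $\diag(i\omega k_1,i\omega k_2)$ and that of the Poisson block. The
remaining coefficients of order one oscillate with the nonzero local frequencies $\omega k_1$, $\omega k_2$ or
$\omega(k_1-k_2)$. An integration by parts and (A1) give, in these variables,
\begin{equation}\label{Mbdd}
M=\diag(e^{i\omega T_1},e^{i\omega T_2})\oplus M_P(\kappa)+O(1/\omega).
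\end{equation}

Let $\ell$ be real and bounded, let $\omega_N=2\pi N/Y$ be large, and fix a small $r>0$. In the disc
$|\omega-\omega_N|\le r/Y$, two multipliers $\mu_1,\mu_2$ are close to the unit circle and separated from
the other two. The holomorphic function
\[
\Delta(\omega)=\frac{(\mu_1-\mu_2)^2}{\mu_1\mu_2}=-4\sin^2\big(\tfrac12Y(\omega-\omega_N)\big)+o(1)
\]
has exactly two zeros $\omega_N^\pm$ in the disc, and they are the zeros of $\cD$ there. The \emph{gap}
$\gamma_N=(\omega_N^+-\omega_N^-)^2$ depends analytically on $\ell$ and on the coefficients of \eqref{sys}.

\begin{lemma}\label{lem:gap}
The zeros $\omega_N^\pm$ are real. If $\gamma_N\ne0$, the wave is unstable at $\ell$. For $N$ large, there is
then a growing mode with $\Re\omega$ between $\omega_N^-$ and $\omega_N^+$.
\end{lemma}

\begin{proof}
For real $\omega$, either $|\mu_1|=|\mu_2|=1$ and $\Delta\le0$, or $\mu_2=1/\bar\mu_1$ lies off the circle and
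$\Delta>0$. Suppose that the zeros are not real. Then $\Delta<0$ on the real diameter, where $\mu_1,\mu_2$
are thus simple and unimodular. The form $Q$ cannot vanish on the eigenvector of such a multiplier, so it has
a constant sign on each of the two branches.

At the ends of the diameter, \eqref{Mbdd} shows that the eigenvectors are close to the first two basis vectors,
with $(\psi,\tc)=O(1/\omega)$. So one branch has $Q<0$ and the other has $Q>0$, and the quotient of the
first by the second goes from $e^{-ir}+o(1)$ to $e^{ir}+o(1)$. This quotient is unimodular and stays near $1$,
so it takes the value $1$. This is a contradiction.

If $\gamma_N\neq0$, then $\Delta>0$ between the zeros. At such a point two multipliers are inside the
unit circle and two are outside. When $\Im\omega=1$ and $\Re\omega$ is large, three are inside, by \eqref{Mbdd}.
Hence a multiplier crosses the circle on any path joining these two points in the upper half-plane. For
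$N$ large we may take a vertical path.
\end{proof}

\subsection{Large imaginary transverse wave numbers}
For $\Re\kappa\to\infty$ we use the vectors $e_j$ at $\nu=\kappa/\omega$, and we write
$(\kappa\psi,\chi)=a_3(1,i)+a_4(1,-i)$. Then \eqref{sys} becomes
\begin{equation}\label{obl}
a'=\big(i\omega\diag(k_1,\dots,k_4)+B(x,\nu)+O(1/\kappa)\big)a .
\end{equation}
The matrix $B$ is analytic with zero diagonal, $B_{12}=B_{21}=b$, $B_{34}=B_{43}=0$, and
\begin{equation}\label{B23}
B_{23}=-\frac{i\rho(1-u^2\nu^2)}{2cg^{1/2}(c\nu+w)},\qquad
B_{32}=\frac{i\rho(1-u^2\nu^2)}{2cg^{1/2}(uw+c)} .
\end{equation}
Let $W$ be the transfer matrix from $-L/2$ to $L/2$ in the variables
$\tilde a_j=a_j\exp(-i\omega\int_0^xk_j)$. By parity, $M$ is conjugate to $\diag(e^{iK_j})W$.

For $\nu$ in the interval $\mathcal I=(1/\max u,\nu^\flat)$, let $x_0\in(0,L/2)$ solve $u(x_0)=1/\nu$, and set
\[
\theta(\nu)=\int_0^{x_0}(k_2-\nu)\,dx .
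\]
The function $\theta$ is analytic on $\mathcal I$. By \eqref{cross}, $\theta\asymp(\nu-1/\max u)^{5/2}$ at the left end,
where $S$ is analytic. Since $S''<0$, it follows that
\begin{equation}\label{indep}
1,\ \nu,\ S,\ \theta\quad\text{are linearly independent on every subinterval of }\mathcal I .
\end{equation}

\begin{lemma}\label{lem:obl}
If $\Re\kappa\to\infty$ and $\Re\nu$ stays below a constant less than $\nu^\sharp$, then $W=I+o(1)$. If
$\Re\nu$ stays in a compact subset of $\mathcal I$, then $W=I+O(\omega^{-2/3})$. If in addition $\omega$ and $\kappa$
are real, then
\[
W=I+\omega^{-2/3}\sin(\omega\theta(\nu))\big(c_{23}E_{23}+c_{32}E_{32}\big)+o(\omega^{-2/3}),
\]
where $E_{ij}$ are the matrix units and $c_{23},c_{32}$ are nonvanishing continuous functions of $\nu$.
\end{lemma}

\begin{proof}
Replacing $(\omega,\kappa)$ by their real parts changes $B$ by $O(1/\omega)$, and multiplies the oscillating
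factors by functions that are bounded in $C^1$. By Lemma \ref{lem:phases}, all the phases are nonstationary,
except that of the entries $23$ and $32$ at the two points at most where $u\nu=1$. We remove a small
neighborhood of these points, integrate by parts and use (A1). This gives the first claim.

Now let $\nu\in\mathcal I$ and $f(x)=\int_0^x(k_2-\nu)$. By \eqref{cross}, the relation $f=\theta+z^3$ defines an analytic
coordinate $z$ on $[0,L/2]$. By \eqref{B23}, $B_{23}\,dx=(b_0z+O(z^2))\,dz$ with $b_0\neq0$, and similarly
for $B_{32}$. The primitives of $B_{23}e^{-i\omega f}$ and $B_{32}e^{i\omega f}$ are therefore $O(\omega^{-2/3})$,
and (A1) gives the second claim.

On an interval of length $\eta$ around $\pm x_0$, the integral equation now shows that the propagator
equals $I$ plus the integral of the coefficient matrix, up to $O(\eta\omega^{-2/3})$. Outside these intervals it
is $I+O_\eta(1/\omega)$. Hence $W-I$ is the integral of the coefficient matrix, up to $o(\omega^{-2/3})$. Since
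$B_{23}$ is even and $f$ is odd,
\[
\int B_{23}e^{-i\omega f}=2\int_0^{L/2}B_{23}\cos(\omega f)
=-2b_0\,\omega^{-2/3}\sin(\omega\theta)\int_\R z\sin z^3\,dz+O(1/\omega).
\]
The last integral equals $\Gamma(2/3)/\sqrt3\neq0$. The entry $32$ is treated in the same way.
\end{proof}

\subsection{The turning point regime}
We now let $\nu$ approach $\nu^\sharp$. Take $\omega_0\to\infty$ real and $\nu_0\in[\nu_*,\nu^\sharp)$, and put
\[
\varepsilon^2=1-D_0\nu_0^2,\qquad h=\omega_0\varepsilon^2 .
\]
With $\sigma=\sigma_{12}(\nu_0)$ and $\Lambda=\Lambda(\nu_0)$ as in \eqref{slope}, we consider
\begin{equation}\label{chart}
\kappa=\nu_0\omega_0+i,\qquad \omega=\omega_0+i\sigma+\xi/\Lambda,\qquad |\xi|\le1 .
\end{equation}

\begin{lemma}\label{lem:top}
Let $h_0$ be a large constant. Uniformly for $h\ge h_0$, the matrix $M$ is conjugate to
\[
\Big(e^{i\omega T}\diag(e^{i\Theta},e^{-i\Theta})\,\Sigma\Big)\oplus\diag(e^{i\kappa L},e^{-i\kappa L})+o(1),
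\qquad \Theta=\omega_0S(\nu_0)+\xi,
\]
where $\det\Sigma=1$ and $\Sigma=I+O(1/h)$. If $h=h_0$, then $\Sigma$ converges to a matrix independent
of $\xi$, with $\Sigma_{22}=\bar\Sigma_{11}$ and $|\Sigma_{11}|>1$.
\end{lemma}

\begin{proof}
Let $w_0$ be the value of $w$ at $\nu_0$. Then $w_0^2\asymp\varepsilon^2+x^2$ and $\Lambda\asymp1+|\log\varepsilon|$, and
\eqref{slope} gives $D_0\nu_0-\sigma=O(1/\Lambda)$. Therefore
\[
\omega^2w^2-\omega_0^2w_0^2=2\omega_0\big(i(\sigma-D\nu_0)+\xi/\Lambda\big)+O(1)=O\big(\omega_0(\Lambda^{-1}+x^2)\big).
\]
Relative to $\omega_0^2w_0^2$, this is $O(1/(\Lambda h)+1/\omega_0)=o(1)$. It follows that
\begin{equation}\label{dphase}
\omega w-\omega_0w_0=O\big((\Lambda^{-1}+x^2)/w_0\big),\qquad \int\frac{c\,\omega w}{D}=\Theta+o(1).
\end{equation}
In particular, $s(x)=\int_0^xc\,\omega w/D$ has bounded imaginary part.

Let $\Sigma$ be the transfer matrix of the acoustic block
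\begin{equation}\label{ac}
\tilde a_1'=be^{-2is}\tilde a_2,\qquad \tilde a_2'=be^{2is}\tilde a_1 .
\end{equation}
We have $|b|\lesssim w_0^{-1}$, $|b'|\lesssim w_0^{-2}$, $|s'|\asymp\omega_0w_0$ and $|s''|\lesssim\omega_0$. Make the
change of unknown with diagonal entries $1$ and off-diagonal entries $\mp be^{\mp2is}/(2is')$, which are
$O(1/(\omega_0w_0^2))$. The new coefficients are $O(1/(\omega_0w_0^3))$. Hence, for every $R\ge0$, the propagator of
\eqref{ac} on any interval contained in $\{|x|\ge R\varepsilon\}$ is $I+O(h^{-1}(1+R)^{-2})$.

The entries of $B$ that couple $\{1,2\}$ to $\{3,4\}$ are $O(w_0^{-1/2})=O(|x|^{-1/2})$. They change the
propagator on $|x|\le\eta$ by $O(\sqrt\eta)$. On $|x|\ge\eta$ they contribute $o(1)$, by the proof of Lemma
\ref{lem:obl}. So $W=\Sigma\oplus I+o(1)$, which proves the first assertion.

If $h=h_0$, then $\varepsilon\to0$ and $\Lambda\to\infty$. Set $x=\varepsilon z(2D_0/|D''(0)|)^{1/2}$. By \eqref{dphase},
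the system \eqref{ac} converges, locally uniformly in $z$, to the system in (A3), with $H$ a fixed positive
multiple of $h_0$. The tails are controlled by the bound above, and (A3) concludes the proof.
\end{proof}

\section{Continuation of closed gaps}\label{sec:main}

Let $\cZ$ be the set of nonisolated points of $\{\cD=\partial_\omega\cD=0\}$. By (A2), a path in the $\kappa$-plane
lifts to $\cZ$ from any given point, as long as $\omega$ stays bounded and away from $0$, provided that
$\cD(\cdot,\kappa)\not\equiv0$ along the path. By \eqref{Mbdd}, this proviso holds when $\kappa^2\notin(0,\infty)$.

\begin{proposition}\label{prop:key}
For every $\ell_0$ there is $\Omega$ such that $\cZ$ contains no point $(\omega,i\ell)$ with $\omega\ge\Omega$ real and
$\ell\in[-\ell_0,\ell_0]$.
\end{proposition}

\begin{proof}
Suppose that there are such points with $\omega\to\infty$. We work along this sequence and extract subsequences
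freely. From now on, we write $\kappa=\tau+iy$ and $\nu=\tau/\Re\omega$.

\step{Step 1: Following a resonance.}
Let $0<y\le1$, let $\Im\omega$ be bounded, and let $\nu$ stay in a compact subset of $[0,\nu^\flat)$. Then
\begin{equation}\label{Im}
\Im K_j=\partial_\omega K_j\,\Im\omega+\partial_\kappa K_j\,y+o(|\Im\omega|+y),
\end{equation}
with the derivatives taken at $(1,\nu)$. By Lemma \ref{lem:phases}(ii), if $\Im\omega\ge0$, then
\begin{equation}\label{four}
\Im K_j-\Im K_4\gtrsim y\qquad (j=1,2,3).
\end{equation}

Suppose also that $\nu$ stays away from $\nu_*$, and that $|K_{ij}-2\pi N|\le ry$ for a pair $1\le i<j\le3$ and a
small constant $r$. Then $\Im\omega=(\sigma_{ij}+O(r))y$. By \eqref{Im}, \eqref{four} and Lemma \ref{lem:phases}(iii),
the two remaining numbers $\Im K_l$ are at distance $\gtrsim y$ from each other and from $\Im K_i,\Im K_j$.

Take $y=1$. By Lemma \ref{lem:obl}, only the multipliers $i$ and $j$ can coincide. So $\cD=0$ improves our
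assumption to
\begin{equation}\label{follow}
K_{ij}=2\pi N+o(1).
\end{equation}
For the pair $(1,2)$ this also holds when $\kappa$ is bounded and lies on $i\R$ or $\R+i$. Indeed, we can use
\eqref{Mbdd}, and the eigenvalues of $M_P$ stay away from the unit circle.

By continuity, a lift which satisfies \eqref{follow} at one point keeps doing so in these regions. We then say
that it \emph{follows} $(i,j)$. In that case $\tau=2\pi N\nu/K_{ij}(1,\nu)+o(1)$, and $\nu/K_{ij}(1,\nu)$ has the positive
derivative $\partial_\omega K_{ij}/K_{ij}^2$. So increasing $\tau$ moves $\nu$ to the right.

Our initial point satisfies \eqref{follow} with $(i,j)=(1,2)$. We lift the segment from $i\ell$ to $i$, and then the
half-line $\tau+i$, $\tau\ge0$. The lift follows $(1,2)$ until $\nu=\nu_*-\eta$, for any fixed $\eta>0$.

\step{Step 2: Crossing the tangency.}
Suppose that $|\nu-\nu_*|\le2\eta$ and $0\le\Im\omega\le2L/T$. By \eqref{four}, the equation $\cD=0$ forces
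$K_{ij}\in2\pi\Z+o(1)$ for one of the three pairs. Hence $\Im\omega=L/T+O(\eta)$, and the assumption on $\Im\omega$
persists if $\eta$ is small.

In this region the real curves $K_{ij}\in2\pi\Z$ are graphs over $\tau$ with slope $L/T+O(\eta)$, and the curves of each
family are at distance $\gtrsim1$ from one another. Consider the continuous function $\Re\omega-(L/T)\tau$ on a
$\tau$-interval of length one. Its values lie in a union of intervals of length $O(\eta)$, of which $O(1)$ meet any unit
interval. For small $\eta$, it therefore varies by $O(\eta)$.

Since $\nu_*L/T<1$, the ratio $\nu$ increases by $\gtrsim1/\Re\omega$ on each such $\tau$-interval, while $\Re\omega$ increases
by $O(1)$. As the harmonic series diverges, the lift reaches $\nu=\nu_*+\eta$. From there it follows one of the three pairs,
with some integer $N\to\infty$.

\step{Step 3: Returning to the pair $(1,2)$.}
Suppose that the lift follows $(i,3)$ with $i=1$ or $2$. We parametrize the real curve $K_{i3}=2\pi N$ by
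$\nu\in\mathcal I\cap(\nu_*,\nu^\flat)$. Along it $dK_{12}/d\nu\ne0$, by Lemma \ref{lem:phases}(iii), and the ratios
\[
\frac{d(\omega\theta)}{dK_{12}},\qquad \frac{dK_{34}}{dK_{12}}
\]
are analytic functions of $\nu$ that do not depend on $N$. Neither is constant: otherwise $\theta$ or $\nu$ would be a linear
combination of $S$ and $T\pm S-L\nu$, contrary to \eqref{indep}. We fix $\nu_1$ at which these ratios are irrational for both
values of $i$, and we may assume that $\nu_*+2\eta<\nu_1$.

Consider three consecutive points of the curve, next to $\nu_1$, at which $K_{12}\in2\pi\Z$. By irrationality, $\sin(\omega\theta)$
can tend to zero at no more than one of them, and the same holds for $e^{iK_{34}}-1$. So there is a real point
$(\omega_0,\tau_0)$ on the curve, with $\tau_0/\omega_0\to\nu_1$, at which
\[
e^{iK_1}=e^{iK_2}=e^{iK_3}=:\mu_0,\qquad |e^{iK_4}-\mu_0|\gtrsim1,\qquad |\sin(\omega_0\theta)|\gtrsim1 .
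\]

Put $\delta=\omega_0^{-2/3}$ and $(\omega,\kappa)=(\omega_0,\tau_0)+\delta(\xi,\zeta)$. By Lemma \ref{lem:obl} and Cauchy's estimate,
$W=W(\omega_0,\tau_0)+O(\delta^2)$ for bounded $(\xi,\zeta)$. The three multipliers near $\mu_0$ are thus
$\mu_0(1+i\delta z+o(\delta))$, where $z$ runs over the eigenvalues of
\[
\begin{pmatrix}l_1&0&0\\0&l_2&q_1\\0&q_2&l_3\end{pmatrix},\qquad
l_j=\partial_\omega K_j(1,\nu_1)\,\xi+\partial_\kappa K_j(1,\nu_1)\,\zeta,\qquad q:=q_1q_2\neq0 .
\]
With $X_2=l_1-l_2$ and $X_3=l_1-l_3$, it follows that $\delta^{-6}\cD$ converges locally uniformly to a nonzero multiple of
\[
\big((X_2-X_3)^2+4q\big)\,(X_2X_3-q)^2 .
\]
The first factor has simple zeros in $\xi$, because $\partial_\omega K_{23}\ne0$. Therefore, on bounded sets of $(\xi,\zeta)$,
\begin{equation}\label{hyp}
\cZ\ \text{ lies within }o(1)\text{ of the hyperbola }X_2X_3=q .
\end{equation}

We stop the horizontal lift at $\tau=\tau_0$, and we lift the vertical segment from $\tau_0+i$ down to $\tau_0+iR\delta$, where $R$ is a
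large constant. On this segment the multipliers are within $O(\delta)$ of the numbers $e^{iK_j}$, while the separation found in
Step 1 is $\gtrsim y\ge R\delta$. The argument of Step 1 thus gives $|K_{i3}-2\pi N|\le C\delta$ all along, with $C$ independent of $R$.
We arrive at $\zeta=iR$.

If $i=2$, then $|X_2-X_3|\le2C$ at the end point. Since $\sigma_{23}$ differs from $\sigma_{12}$ and $\sigma_{13}$, we also have
$|X_2|,|X_3|\gtrsim R$. For $R$ large this contradicts \eqref{hyp}.

If $i=1$, then $|X_3|\le2C$ at the end point. The forms $X_2$ and $X_3$ are nonzero multiples of $\xi-\sigma_{12}\zeta$ and
$\xi-\sigma_{13}\zeta$. Hence the hyperbola is a double cover of the $\zeta$-plane with two simple branch points. Over $\zeta=iR$, one
of its points has $X_3=O(1/R)$ and the other has $X_2=O(1/R)$. We lift a fixed loop around one branch point. By \eqref{hyp}, the
lift passes from the first point to the second. We then lift the vertical segment upward, and the argument of Step 1 now applies
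to the pair $(1,2)$.

In all cases, we have found a point of $\cZ$ with $y=1$, $\nu\to\nu_1>\nu_*$ and $K_{12}=2\pi N+o(1)$, for some $N\to\infty$.

\step{Step 4: The contradiction.}
We continue to lift the half-line $\tau+i$. Define $(\omega_0,\nu_0)$ as functions of $\tau$ by $\omega_0S(\nu_0)=\pi N$ and
$\nu_0\omega_0=\tau$. Then $\omega_0\asymp N$, and $\nu_0$ increases with $\tau$ up to $\nu^\sharp$. We write the lift in the coordinate
$\xi$ of \eqref{chart}, so that initially $\xi=o(1)$.

We have $T\sigma\ge T\sigma_{12}(\nu_1)+o(1)>L$. Choose $r$ small and then $h_0$ large. For $|\xi|\le r$ and $h\ge h_0$, Lemma
\ref{lem:top} shows that the two acoustic multipliers have modulus close to $e^{-T\sigma}$. They are thus separated from the other two,
whose moduli are close to $e^{\pm L}$. Up to a factor bounded above and below, $\cD$ is then
\[
\big(\Sigma_{11}e^{i\xi}+\Sigma_{22}e^{-i\xi}\big)^2-4+o(1)=-4\sin^2\xi+O(1/h_0).
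\]
Its zeros satisfy $|\xi|<r/2$. Hence the lift continues, with $|\xi|<r/2$, until $h=h_0$.

There, the left-hand side converges to $4|\Sigma_{11}|^2\cos^2(\xi+\arg\Sigma_{11})-4$. Since $|\Sigma_{11}|>1$, all the zeros of this
function are simple. By Hurwitz's theorem, $\cD$ has no multiple zero with $|\xi|\le r/2$ when $N$ is large. But the end point of the lift
is such a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\ell_0$ and take $N$ large. Suppose that $\gamma_N$ vanishes at infinitely many $\ell\in[-\ell_0,\ell_0]$. The corresponding double zeros
of $\cD$ are real, by Lemma \ref{lem:gap}, and they accumulate at a point of $\cZ$. This contradicts Proposition \ref{prop:key}. So $\gamma_N$ has
finitely many zeros in $[-\ell_0,\ell_0]$, and Lemma \ref{lem:gap} gives (i). For (ii), we remove the zeros of all these functions, for all integers
$\ell_0$ and all large $N$.
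\end{proof}

\section{Instability in one dimension}\label{sec:1d}

In this section $p=c^2\log\rho$ and $\kappa=0$. Then $g=\rho/c$, $k_{1,2}=1/(u\mp c)$, and \eqref{sys} is exactly
\begin{equation}\label{iso}
\begin{aligned}
a_1'&=-\lambda k_1a_1+ba_2-\tfrac12g^{1/2}\chi,&\qquad \psi'&=\chi=\tc+m/\lambda,\\
a_2'&=-\lambda k_2a_2+ba_1-\tfrac12g^{1/2}\chi,& \tc'&=e^\phi\psi,\qquad m=g^{1/2}(a_2-a_1).
\end{aligned}
\end{equation}
We write $\varphi_j(x)=\int_0^xk_j$.

\subsection{Scattering by a peaked wave}
Fix a peaked wave, with crest density $a^*=J/c$. The proof of \eqref{maxp} gives
$\epsilon:=e^{\phi(L/2)}/a^*<1$. The profile satisfies
\[
\tfrac12G'(\rho)^2\rho'^2=F(\rho)-F(a^*),\qquad F=J^2/\rho+c^2\rho+e^\phi,
\]
where $\phi$ is viewed as a function of $\rho$, so that $F'=G'(\rho)(\rho-e^\phi)$. Hence $\rho'^2$ is an analytic function of $\rho$ which is
positive at $a^*$. The profile is therefore analytic on the closed interval $[-L/2,L/2]$. At both ends, $u=c$, $u'\neq0$ and $\phi'=0$.

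The only singular coefficient in \eqref{iso} is $k_1$, which has simple poles at the ends. By (A4), at each end there are three \emph{regular}
solutions, which are analytic and have $a_1=0$ there. They are parametrized by the end values of $(a_2,\psi,\tc)$. There is also a solution equal to
$e^{-\lambda\varphi_1}$ times an analytic vector with end value $(1,0,0,0)$. The matrix connecting the left basis to the right one,
\[
\cS=\begin{pmatrix}\cS_{11}&\br\\ \bc&\bA\end{pmatrix},\qquad \bA\in\C^{3\times3},
\]
is meromorphic in $\lambda\ne0$, with poles only at real $\lambda$. For real $\omega$, it is the transfer matrix in the variables
$(e^{\lambda\varphi_1}a_1,a_2,\psi,\tc)$, and it preserves $Q$.

As we show below, $\bA=e^{-\lambda T_2}\oplus M_P+o(1)$ when $|\lambda|\to\infty$ with $0\le\Re\lambda\le C$. For large real $\omega$, we label its
eigenvalues so that $|\mu_2|\to1$ and $|\mu_3|<1<|\mu_4|$.

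\begin{lemma}\label{lem:branch}
There is a loop in $\{\Re\lambda\ge0\}$, based at a large real $\omega$, along which $\mu_2$ continues analytically to $\mu_3$.
\end{lemma}

\begin{proof}
The system \eqref{iso} has one fast formal solution $e^{-\lambda\varphi_2}\sum\lambda^{-k}f_k(x)$, with $f_0=(0,1,0,0)$, and two slow formal solutions
$\sum\lambda^{-k}h_k(x)$. In the recursions, $a_1$ is obtained by dividing by $k_1-k_2$ or by $k_1$. So all the coefficients are analytic on the closed
interval, and $a_1=0$ at both ends. For $0\le\Re\lambda\le C$ the forward propagator is bounded, since $\Re(\lambda k_1)\ge0$. Hence the truncated
series approximate true solutions to any order. We truncate at a high order and omit the remainders.

At $x=\pm L/2$, the fast solution spans a line $\C(1,f_\pm)$, and the slow ones span a plane $a_2=h_\pm\cdot(\psi,\tc)$. Thus
\[
\bA=P_+\big(z_2\oplus\tilde M\big)P_-^{-1},\qquad P_\pm=\begin{pmatrix}1&h_\pm\\ f_\pm&I\end{pmatrix}=I+O(1/\lambda),
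\]
where $z_2=e^{-\lambda T_2}+O(1/\lambda)$ and $\tilde M=M_P+O(1/\lambda)$.

We compute $f_\pm$. Put $v=u+c$ and write $m=e^{-\lambda\varphi_2}\hat m$, where $\hat m=g^{1/2}+O(1/\lambda)$. The last two equations of \eqref{iso} give
\begin{align*}
e^{\lambda\varphi_2}\psi&=-\lambda^{-2}v\hat m-\lambda^{-3}v(v\hat m)'+O(\lambda^{-4}),\\
e^{\lambda\varphi_2}\tc&=\lambda^{-3}e^\phi v^2\hat m+\lambda^{-4}\big(e^\phi v^2(v\hat m)'+v(e^\phi v^2\hat m)'\big)+O(\lambda^{-5}).
\end{align*}
At the ends we have $(vg^{1/2})'=0$, $\phi'=0$ and $m=g^{1/2}a_2$. Therefore
\[
f_+=g^{1/2}\Big(-\lambda^{-2}v+O(\lambda^{-4}),\ \lambda^{-3}e^\phi v^2+\lambda^{-4}e^\phi v^2u'+O(\lambda^{-5})\Big)\Big|_{x=L/2}.
\]
The symmetry $(x,\lambda,\tc)\mapsto(-x,-\lambda,-\tc)$ gives $f_-(\lambda)=\diag(1,-1)f_+(-\lambda)$. Moreover, the fast and slow formal solutions are
$Q$-orthogonal, because their pairing is constant in $x$ and contains an oscillating factor. This gives
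$h_\pm(\lambda)=\frac\lambda2\big(-f_{\pm,2},f_{\pm,1}\big)(-\lambda)$. We conclude that, for some $c_1\ne0$,
\[
f_+-f_-=c_1\lambda^{-4}(0,1)+O(\lambda^{-5}),\qquad h_+-h_-=-\tfrac12c_1\lambda^{-3}(1,0)+O(\lambda^{-4}).
\]
To leading order, these are the off-diagonal blocks of $P_-^{-1}P_+$.

The Floquet solutions of $\psi''=e^\phi\psi$ do not vanish. So the right eigenvectors of $M_P$ have nonzero first component, and the left ones have
nonzero second component. Let $\mu_P<1$ be the smaller eigenvalue of $M_P$, and let $\lambda_0$ be a large solution of $e^{-\lambda T_2}=\mu_P$. We
diagonalize $\tilde M$ and eliminate its other eigenvector by a Schur complement. On a neighborhood of fixed size of $(\lambda_0,\mu_P)$, the equation
$\det(\mu-\bA)=0$ becomes
\[
X_1X_2=c_2\lambda_0^{-7}(1+o(1)),\qquad c_2\neq0,
\]
where $X_1=e^{-\lambda T_2}-\mu+o(1)$ and $X_2=\mu_P-\mu+o(1)$ are holomorphic coordinates.

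At a singular point of this curve, Cauchy's estimate would give $X_1,X_2=O(\lambda_0^{-7})$, which is incompatible with the equation. So the curve is
smooth. The discriminant of its two roots $\mu$ has two zeros near $\lambda_0$, by Rouch\'e's theorem, and smoothness forces them to be simple. The
required loop goes from $i\Im\lambda_0$ toward $\lambda_0$, turns around one of these zeros, and comes back.
\end{proof}

\begin{lemma}\label{lem:r}
The row $\br$ does not vanish identically.
\end{lemma}

\begin{proof}
Suppose that it does. Then every solution that is regular at $-L/2$ is regular at $L/2$. Let $V=\Phi'$ denote the velocity perturbation. The linearized
balance laws are
\[
\lambda n+m'=0,\qquad \lambda V+(\beta+\psi)'=0,\qquad \lambda m+\Pi'=0,\qquad \Pi=um+\rho\beta+e^\phi\psi-\phi'\chi .
\]
For a regular solution we have $\beta=cm/a^*$ at both ends, so $\Pi=c(2-\epsilon)m+\epsilon a^*(\beta+\psi)$ there. Integrating and dividing by
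$\lambda\ne0$, we obtain
\begin{equation}\label{bal}
\int m=c(2-\epsilon)\int n+\epsilon a^*\int V .
\end{equation}
In the variables $(a_1,a_2,\psi,\chi)$, the system is holomorphic at $\lambda=0$. Its residue matrix at each end vanishes on $\{a_1=0\}$, and its remaining
eigenvalue is $O(\lambda)$. By (A4), the regular solutions at each end form a holomorphic family of three-dimensional spaces near $\lambda=0$. Hence
\eqref{bal} also holds for the regular solutions at $\lambda=0$.

The isothermal equations are invariant under $(\rho,u,\phi)(x)\mapsto(s\rho,u,\phi+\log s)(\sqrt s\,x)$. This gives the regular solution
\[
n=\rho+\tfrac12x\rho',\qquad V=\tfrac12xu',\qquad \psi=1+\tfrac12x\phi',\qquad m=J
\]
at $\lambda=0$. Put $\varrho=\rho/a^*=c/u$. After an integration by parts, \eqref{bal} becomes
\[
\int\varrho=\frac\epsilon2\int\Big(\varrho+\frac1\varrho\Big)\ge\epsilon L .
\]
But the Poisson equation gives $a^*\int\varrho=\int e^\phi<\epsilon a^*L$. This is a contradiction.
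\end{proof}

\begin{proposition}\label{prop:refl}
For large real $\omega$, the function $\br\adj(\mu_2-\bA)\,\bc$ has only isolated zeros.
\end{proposition}

\begin{proof}
Otherwise it vanishes identically. For $j=2,3,4$, consider the conditions
\[
(R_j)\quad \br\adj(\mu_j-\bA)=0,\qquad\qquad (C_j)\quad \adj(\mu_j-\bA)\,\bc=0 .
\]
They say that $\cS$ has a right, respectively left, eigenvector with eigenvalue $\mu_j$ and zero first component. The adjugate has rank one, so
$(R_2)$ or $(C_2)$ holds at each point.

For real $\omega$, the matrix $\cS$ preserves $Q$, and the first coordinate is $Q$-orthogonal to the others. So $Q$ turns such a right eigenvector for
$\mu$ into such a left eigenvector for $1/\bar\mu$, and conversely. Thus $(R_2)$ and $(C_2)$ are equivalent, and $(C_3)$ implies $(R_4)$.

It follows that $(R_2)$ and $(C_2)$ both hold identically. Lemma \ref{lem:branch} then gives $(R_3)$ and $(C_3)$, and hence $(R_4)$. So $\br$ annihilates
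three independent eigenvectors of $\bA$, for all large real $\omega$. This contradicts Lemma \ref{lem:r}.
\end{proof}

\subsection{Waves along the branch}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
\step{Waves near a peaked wave.}
Consider waves that converge to a peaked wave as in (i). They converge smoothly away from the crests. Also, $b$ converges in $L^1$, because it has one
sign on each half-period and its integral there converges. Moreover, $T_2$ converges and $Y\to\infty$.

Restrict to $|\Im\omega|\le1/Y$, so that $e^{\pm\lambda\varphi_1}$ is bounded. Once the phases are factored out, the coefficients of \eqref{iso} have uniformly
small integrals near the crests. So \eqref{Mbdd} holds uniformly along the sequence, with error $o(1)$ as $\Re\omega\to\infty$. The lower left block is still
$O(1/\omega)$, by the last two equations of \eqref{iso}. Consequently there is $\Omega$, independent of the wave, such that $\gamma_N$ is defined when
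$\omega_N\ge\Omega$, and $\gamma_N\ne0$ implies instability as in Lemma \ref{lem:gap}.

Fix a large $\omega_*>\Omega$ which is not a zero of the function in Proposition \ref{prop:refl}. Choose $N$ along the sequence so that $\omega_N\to\omega_*$,
and write $\omega=\omega_N+\xi/Y$. By the $L^1$ convergence of the coefficients, the characteristic polynomial of $M$ converges to that of
$\diag(z,1,1,1)\cS(\omega_*)$, with $z=e^{i\omega_*T_2+i\xi}$. This polynomial is
\[
\mathcal F(z,\mu)=(\mu-z\cS_{11})\det(\mu-\bA)-z\,\br\adj(\mu-\bA)\,\bc .
\]
Suppose that $\gamma_N=0$ along a subsequence. Then the limit of $\Delta$ has a double zero, so the curve $\mathcal F=0$ has a singular point with $|\mu|$ close
to $1$. The equations $\mathcal F=\partial_z\mathcal F=0$ give $\det(\mu-\bA)=0$, so that $\mu=\mu_2$, and then $\br\adj(\mu_2-\bA)\bc=0$. This contradicts the
choice of $\omega_*$. Hence $\gamma_N\neq0$ far enough along the sequence, which proves (i).

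\step{The global branch.}
We use the following results of \cite[Theorems 1.1, 1.2 and Propositions 3.2--3.4]{GHHR}. The branch is a continuous curve in $\R\times C(\R/L\Z)$ which
starts at a supersonic constant state and consists of waves of period $L$ for $s>0$. It has a local analytic reparametrization at each $s>0$. It is relatively
compact, its densities are bounded below, and it accumulates at a peaked wave.

No limit point of the branch has $D\equiv0$. Indeed, $\phi'$ solves $f''+(\rho/D-e^\phi)f=0$ and has no zero in $(0,L/2)$, so Sturm's comparison theorem prevents
$D$ from being uniformly small. A limit point at which $D$ vanishes somewhere is thus nonconstant. By \eqref{maxp}, it has $\phi''<0$ where $D=0$, so it is a
peaked wave. By compactness, the threshold $\Omega$ above can be chosen for the whole branch.

The function $Y(s)$ is continuous and unbounded. For large integers $k$, let $s_k$ be the first parameter at which $Y=k$. Then $s_k\to\infty$, and along a subsequence
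the corresponding waves converge to a peaked wave. The first part of the proof gives $N_k$ such that $2\pi N_k/k\ge\Omega$ and $\gamma_{N_k}(s_k)\ne0$.

On $[0,s_k]$ we have $Y\le k$, so $\omega_{N_k}\ge\Omega$ and $\gamma_{N_k}$ is defined on this whole interval. It is locally analytic after reparametrization, and it is
not zero at $s_k$. Its zeros therefore have no accumulation point in $(0,s_k]$. Letting $k\to\infty$ proves (ii).
\end{proof}

\section{Nonlinear instability}\label{sec:nl}

\begin{proof}[Proof of Theorem \ref{thm:nl}]
\step{Semigroup bounds.}
Let $\cL$ be the full linearized operator, acting on the density and velocity. A Bloch transform in $x$ and a Fourier transform in $y$ reduce it to operators
$\cL_\eta$ on $L^2(\R/L\Z)$. Here $\eta=(\alpha,\ell)\in[-\pi/L,\pi/L]\times\R^{d-1}$, and $\eta$ is restricted to a lattice if $X$ is a torus. The dependence on $\eta$
is through a bounded and continuous perturbation.

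The coefficient of $-\partial_x$ has eigenvalues $v_j\in\{u-c,u+c,u\}$, which are positive and distinct. We diagonalize it by an even matrix, and we obtain
\[
\cL_\eta=\cL^0+\mathcal B+\mathcal K .
\]
Here $\mathcal K$ comes from the Poisson equation and is compact, and $\mathcal B$ is a block off-diagonal multiplication operator. The blocks of $\cL^0$ are
$-v_j(\partial_x+i\alpha)+d_j$, with $d_j$ real and odd. Since $\int d_j/v_j=0$, the group $e^{t\cL^0}$ is bounded.

Let $\mathcal Q$ be the compact operator with off-diagonal blocks $(v_k-v_j)^{-1}\mathcal B_{jk}(1+\partial_x)^{-1}$. Then $(I+\mathcal Q)\cL_\eta-\cL^0(I+\mathcal Q)$ is
compact. By Duhamel's formula, so is $e^{t\cL_\eta}-e^{t\cL^0}$, and (A5) applies.

Let $\lambda_*$ be the supremum of the real parts of the eigenvalues of all the $\cL_\eta$. It is positive by assumption, and finite by the $L^2$ energy estimate. For
$\lambda'>\lambda_*$, (A5) gives
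\begin{equation}\label{semi}
\|e^{t\cL_\eta}\|_{H^k\to H^k}\le C_ke^{\lambda't},\qquad t\ge0,
\end{equation}
since $H^k$ is the domain of $\cL_\eta^k$. By continuity and the semigroup property, this bound is uniform for $\eta$ in compact sets.

\step{An approximate solution.}
Choose an eigenvalue $\lambda_0$ of some $\cL_{\eta_0}$, and numbers $\gamma,\lambda'$, such that $\gamma<\Re\lambda_0$ and $\lambda_*<\lambda'<2\gamma$. We take a real
$U_0\ne0$ whose components are supported near $\pm\eta_0$ and lie in the finite-dimensional spectral subspaces of the eigenvalues near $\lambda_0$ and $\bar\lambda_0$.
On a torus, we simply take the real part of an eigenfunction. The linearized vorticity is transported by $u$ and stays bounded for all time, so it vanishes on these subspaces.

Let $U_1=e^{t\cL}U_0$ and $\mathcal N(t)=\|U_1(t)\|_{L^2}$. All the Sobolev norms of $U_1(t)$ are comparable to $\mathcal N(t)$, and
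\begin{equation}\label{back}
\mathcal N(s)\le Ce^{-\gamma(t-s)}\mathcal N(t),\qquad 0\le s\le t .
\end{equation}
Fix $k>d/2+1$. By the implicit function theorem, the potential perturbation is an analytic function of the density perturbation, from a ball in $H^k$ to $H^{k+2}$.
We may therefore expand \eqref{EP} in powers of $\delta$ along $U^{\rm app}=\bar U+\sum_{j\le n}\delta^jU_j$.

For $j\ge2$, we solve $(\partial_t-\cL)U_j=F_j$ with $U_j(0)=0$, where $F_j$ is a sum of multilinear terms in $U_1,\dots,U_{j-1}$ of total weight $j$. Each $U_j$ has
bounded frequency support in $y$. Since $j\gamma>\lambda'$, the bounds \eqref{semi} and \eqref{back} give, by induction, $\|U_j(t)\|\lesssim\mathcal N(t)^j$ in every
Sobolev norm. So $U^{\rm app}$ solves \eqref{EP} up to $O((\delta\mathcal N)^{n+1})$ in $H^k$, while $\delta\mathcal N$ is small.

\step{Conclusion.}
The system \eqref{EP} is symmetrizable hyperbolic, with a smoothing nonlocal term. The usual energy estimate for $E=U-U^{\rm app}$, in a norm equivalent to that of $H^k$, gives
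\[
\tfrac{d}{dt}\|E\|\le C_0\|E\|+C_n(\delta\mathcal N)^{n+1},
\]
as long as $\|E\|_{H^k}$ and $\|U^{\rm app}-\bar U\|_{H^{k+1}}$ are below a fixed constant. Here $C_0$ does not depend on $n$. We choose $n$ with $(n+1)\gamma>C_0$.

By \eqref{back} and continuation, the solution exists and $\|E\|\lesssim(\delta\mathcal N)^{n+1}$ up to the first time $t_\delta$ at which $\delta\mathcal N$ equals a small constant
$\varepsilon_1$. We have $t_\delta\lesssim|\log\delta|$ and
\[
U(t_\delta)-\bar U=\delta U_1(t_\delta)+O(\varepsilon_1^2),\qquad \|\delta U_1(t_\delta)\|_{L^2}=\varepsilon_1 .
\]
On $\R^d$ this concludes the proof, since any other translate of $\bar U$ is at infinite $L^2$ distance from $\bar U$. On a torus, $U_1$ stays in a fixed finite-dimensional space
which does not contain $\partial_x\bar U\in\ker\cL$. So the distance to the curve of translates is $\gtrsim\varepsilon_1$, if $\varepsilon_1$ is small.
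\end{proof}

\appendix
\section{Toolkit}

\noindent\textbf{(A1)} If $W'=BW$ on an interval and $W(x_0)=I$, then Gronwall's lemma gives
\[
\sup|W-I|\le e^{\|B\|_{L^1}}\sup_x\Big|\int_{x_0}^xB\Big| .
\]

\noindent\textbf{(A2)} \cite[Chapter 1]{Chi}. Let $\cZ$ be the set of nonisolated points of a proper analytic subset of a domain in $\C^2$. Near any point that is isolated in
its fiber $\{\kappa=\mathrm{const}\}$, the projection $\cZ\to\C_\kappa$ is a finite branched covering. Consequently, a path over which the fibers are discrete lifts from any initial
point, and the lift continues as long as it stays in a compact subset of the domain.

\smallskip\noindent\textbf{(A3)} \cite[\S12.14]{DLMF}. Let $H>0$, $k=H\sqrt{1+z^2}$ and $s=\int_0^zk$. The system
\[
\tilde a_1'=\frac{k'}{2k}e^{-2is}\tilde a_2,\qquad \tilde a_2'=\frac{k'}{2k}e^{2is}\tilde a_1
\]
is equivalent to Weber's equation $f''+k^2f=0$, through $f=k^{-1/2}(\tilde a_1e^{is}+\tilde a_2e^{-is})$. Its transfer matrix $\Sigma$ from $-\infty$ to $+\infty$ satisfies
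$\Sigma_{22}=\bar\Sigma_{11}$ and $|\Sigma_{11}|^2=1+e^{-\pi H}$.

\smallskip\noindent\textbf{(A4)} \cite[Chapter 4]{CL}. Consider $xf'=A(x,\lambda)f$ with $A$ holomorphic, and suppose that $A(0,\lambda)f_0=0$ for all $\lambda$. If no positive integer
is an eigenvalue of $A(0,\lambda)$, there is a unique holomorphic solution with $f(0)=f_0$. It depends holomorphically on $\lambda$, and meromorphically across isolated excluded values.

\smallskip\noindent\textbf{(A5)} \cite[Sections IV.2 and V.3]{EN}. Suppose that a $C_0$ semigroup differs from a bounded one by compact operators. Then the spectrum of its generator in
$\{\Re\lambda>0\}$ consists of isolated eigenvalues of finite multiplicity. Its growth bound is at most the larger of $0$ and the supremum of their real parts.

\end{document}
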